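\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfc}{{\sf c}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\SS}{{\rm SS}}
\newcommand{\En}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Poincar\'e inequality and thick separating sets]{Poincar\'e inequality and thick separating sets:\\ a sharp integral test}
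\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poincar\'e inequality, separating sets, perimeter, capacity, Laakso spaces}
\subjclass[2020]{30L15, 46E36, 31C15}

\begin{document}

\begin{abstract}
Caputo and Cavallucci characterized the $1$-Poincar\'e inequality in doubling spaces by a lower bound on the Riesz-weighted energy of all sets separating two points. We show that the weight can be removed and that it suffices to test finite unions of balls whose boundary stays at a definite relative distance from the two points. The lower bound may even degenerate with this distance, and we determine the admissible rates by an integral test, which is necessary and sufficient. We prove a corresponding test, in terms of capacity, for the $p$-Poincar\'e inequality for every $p\ge1$ and in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Doubling metric measure spaces with a Poincar\'e inequality have been the standard setting for first order calculus since \cite{HK98}. The inequality has several geometric descriptions by means of curves: modulus estimates \cite{Kei03}, pencils \cite{DEKS21,FO19} and avoidance of obstacles \cite{EB19}. Caputo and Cavallucci \cite{CC} found a description of codimension one. For $x\ne y$ and $L\ge1$, put $B^L_{x,y}:=B_{2L\sfd(x,y)}(x)\cup B_{2L\sfd(x,y)}(y)$ and
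\[
R^L_{x,y}(z):=\chi_{B^L_{x,y}}(z)\left(\frac{\sfd(x,z)}{\mm(B_{\sfd(x,z)}(x))}+\frac{\sfd(y,z)}{\mm(B_{\sfd(y,z)}(y))}\right).
\]
By \cite[Theorem 1.2]{CC}, a doubling space satisfies a $1$-Poincar\'e inequality if and only if there are $c>0$ and $L\ge 1$ such that
\begin{equation}\label{eq:CC}
\En(\Omega;R^L_{x,y})\ge c
\end{equation}
whenever $\Omega$ is closed, $x\in{\rm int}(\Omega)$ and $y\notin\Omega$. Here $\En(\Omega;W)$ is any of six energies of the boundary of $\Omega$, computed with the weight $W$: perimeter, codimension-$1$ Hausdorff measure, Minkowski content, capacity, and two approximate moduli. They are recalled in Section \ref{sec:energies}. For the Minkowski content, a second proof is in \cite{CC2} and a version for non-complete spaces is in \cite{CC3}; see also the survey \cite{Cap}.

In these results the boundary of $\Omega$ may pass arbitrarily close to a pole, where the weight is singular. Two questions are raised in \cite{CC}: whether a smaller class of more regular sets is enough, and what happens for $p>1$. The aim of this paper is to find out how far \eqref{eq:CC} can be relaxed. To do so we keep track of the distance between the boundary and the poles.

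\begin{definition}
Let $x\neq y$ and $0<r,r'\le\sfd(x,y)/2$. We write $\SS_{r,r'}(x,y)$ for the class of closed sets $\Omega$ with $B_r(x)\subseteq\Omega$ and $B_{r'}(y)\cap\Omega=\emptyset$. A \emph{gauge} is a nondecreasing function $\omega\colon(0,1]\to(0,1]$. For $p\ge1$ we set
\[
\Phi_{p,\omega}(x,y,r,r'):=\min\left\{\omega\Big(\frac r{\sfd(x,y)}\Big)\frac{\mm(B_r(x))}{r^p},\ \omega\Big(\frac{r'}{\sfd(x,y)}\Big)\frac{\mm(B_{r'}(y))}{(r')^p}\right\}.
\]
\end{definition}

Given $Q\ge1$, we call a space \emph{$Q$-doubling} if $\mm(B_R(z))\le C_D(R/r)^Q\mm(B_r(z))$ for all $z$ and $0<r\le R$. Every doubling space is $Q$-doubling for some $Q$. This is the main result.

\begin{theorem}\label{theo:main}
Let $\En$ be one of the six energies and let $\omega$ be a gauge with $\omega(t)\le t$. Let $(\X,\sfd,\mm)$ be $Q$-doubling. If $Q>2$, assume that
\begin{equation}\label{eq:test1}
\int_0^1\omega(t)^{\frac{Q-2}{Q-1}}\,\frac{\d t}{t^2}=\infty,
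\end{equation}
and that either $\omega(t)t^{-\frac{Q-1}{Q-2}}$ is monotone or $\X$ is $Q$-Ahlfors regular. Then the two conditions below are equivalent, quantitatively.
\begin{itemize}
\item[(PI)] The space supports a $1$-Poincar\'e inequality.
\item[(BE$_\omega$)] There are $c>0$, $L\ge1$ such that $\En(\Omega;\chi_{B^L_{x,y}})\ge c\,\Phi_{1,\omega}(x,y,r,r')$ for all $x,y,r,r'$ and all $\Omega\in\SS_{r,r'}(x,y)$.
\end{itemize}
Moreover there is $\varepsilon>0$, depending only on $c,L,\omega$ and the doubling (or regularity) constants, such that it suffices to verify {\rm(BE$_\omega$)} for $r,r'\ge\varepsilon\sfd(x,y)$ and for $\Omega$ a finite union of closed balls. On a complete Riemannian manifold one may use sets with smooth boundary instead.

Conversely, if $Q>2$ and the integral in \eqref{eq:test1} is finite, then there is a compact $Q$-Ahlfors regular space which satisfies {\rm(BE$_\omega$)} for all six energies and does not satisfy {\rm(PI)}.
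\end{theorem}

A pointwise bound on the Riesz potential shows that \eqref{eq:CC} implies (BE$_\omega$) with $\omega(t)=t$, and this gauge is admissible for every $Q$. So Theorem \ref{theo:main} contains the sufficiency part of \cite[Theorem 1.2]{CC}; for the necessity part we rely on that theorem. It also answers the question about regular separating sets.

\begin{corollary}\label{cor:thick}
Let $(\X,\sfd,\mm)$ be doubling and let $c>0$, $L\ge1$. There is $\varepsilon>0$, depending only on $c$, $L$ and the doubling constant, with the following property. If \eqref{eq:CC} holds for all $x\ne y$ and all finite unions of closed balls in $\SS_{\varepsilon\sfd(x,y),\varepsilon\sfd(x,y)}(x,y)$, then $\X$ supports a $1$-Poincar\'e inequality. On a complete Riemannian manifold the same is true with smoothly bounded sets.
\end{corollary}

To get a feeling for (BE$_\omega$), suppose that $\X$ is $Q$-Ahlfors regular, $\sfd(x,y)=1$ and $\Omega\in\SS_{r,r}(x,y)$. Then \eqref{eq:CC} forces the boundary of $\Omega$ to have area at least of order $r^{Q-1}$, like a sphere of radius $r$. Theorem \ref{theo:main} says that for $Q>2$ an area of order $r^{Q-1+\frac{Q-1}{Q-2}}$ is already enough, and that no higher power is. For $Q\le2$ any positive function of $r$ is enough.

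We deduce Theorem \ref{theo:main} from a result valid for all exponents. Consider the following `big capacity' condition.
\begin{itemize}
\item[(BC$_{p,\omega}$)] There are $c>0$, $L\ge1$ such that $\int_{B^L_{x,y}}(\lip u)^p\,\d\mm\ge c\,\Phi_{p,\omega}(x,y,r,r')$ for all $x,y,r,r'$ and all Lipschitz $u$ with $u=1$ on $B_r(x)$ and $u=0$ on $B_{r'}(y)$.
\end{itemize}
Put
\[
\mathcal I_{p,Q}(\omega):=\begin{cases}
\displaystyle\int_0^1\omega(t)^{1-\frac p{Q-1}}\frac{\d t}{t^{p+1}}&\text{if }p<Q-1,\\[3mm]
\displaystyle\int_0^1\Big(\log\frac e{\omega(t)}\Big)^{1-p}\frac{\d t}{t^{p+1}}&\text{if }p=Q-1,\\[3mm]
\infty&\text{if }p>Q-1.
\end{cases}
\]
For $p<Q-1$ let $p_*:=\frac{p(Q-1)}{Q-1-p}$, the Sobolev exponent in dimension $Q-1$.

\begin{theorem}\label{theo:p}
Let $p,Q\ge1$ and let $\omega$ be a gauge.
\begin{itemize}
\item[(i)] Let $\mathcal I_{p,Q}(\omega)=\infty$ and let $(\X,\sfd,\mm)$ be $Q$-doubling. If $p<Q-1$, assume that either $\omega(t)t^{-p_*}$ is monotone or $\X$ is $Q$-Ahlfors regular. Then {\rm(BC$_{p,\omega}$)} implies a $p$-Poincar\'e inequality, quantitatively. Only radii $r,r'\ge\varepsilon\sfd(x,y)$ are needed, for a quantitative $\varepsilon>0$.
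\item[(ii)] If $\omega(t)\le t^p$, every doubling space with a $p$-Poincar\'e inequality satisfies {\rm(BC$_{p,\omega}$)}.
\item[(iii)] If $\mathcal I_{p,Q}(\omega)<\infty$, some compact $Q$-Ahlfors regular space satisfies {\rm(BC$_{p,\omega}$)} and supports no $p$-Poincar\'e inequality.
\end{itemize}
\end{theorem}

Thus among Ahlfors regular spaces the test is exact for all $p$, $Q$ and $\omega$. We do not know whether the monotonicity of $\omega(t)t^{-p_*}$ can be dropped in general doubling spaces.

Conditions on pairs of balls have been used before in the range $p>Q-1$, where the gauge plays no role. Bonk and Kleiner \cite[Proposition 3.1]{BK05} derived the Loewner property, which is the case $p=Q$, from modulus bounds between balls. Murugan and Shimizu \cite[Theorem 4.2]{MS} derived Poincar\'e inequalities on graphs from such bounds, under a restriction that corresponds here to $p>Q-1$. Murugan \cite{Mur} recently removed that restriction for generalized Sierpi\'nski carpets, using their symmetries. The main point of Theorem \ref{theo:p} is the exact test in the range $p\le Q-1$, which for $p=1$ is the range $Q\ge2$.

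The proofs borrow several known ideas. We absorb an a priori finite Poincar\'e constant, in the spirit of \cite{KZ08,EB19}. We use Maz'ya's truncation method (see \cite{HaK00}). We gain one dimension by optimizing a radial cut-off function, as Bella and Sch\"affner \cite{BS21} did for degenerate elliptic equations. The examples are Laakso spaces \cite{Laa00} in which part of the identifications are undone.

\subsection{Structure of the paper}
Section \ref{sec:prel} fixes the notation. Section \ref{sec:energies} relates the six energies to Lipschitz functions and to curves. Section \ref{sec:suff} proves that a divergent integral forces the Poincar\'e inequality, and Section \ref{sec:examples} builds the examples for a convergent one. These two sections are independent of each other. The pieces are assembled in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

Metric spaces are complete and separable, and balls have positive finite measure. Doubling spaces are then proper. A ball $B$ comes with a centre $z_B$ and a radius $r_B$, and $\lambda B:=B_{\lambda r_B}(z_B)$. Lebesgue measure on $\R$ is $|\cdot|$. We write $\osc_Au:=\sup_Au-\inf_Au$ and $\lip u(z):=\limsup_{z'\to z}|u(z')-u(z)|/\sfd(z,z')$. The space supports a \emph{$p$-Poincar\'e inequality} if there are $C_P,\lambda\ge1$ such that
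\[
\frac1{\mm(B)}\int_B|u-u_B|\,\d\mm\le C_Pr_B\Big(\frac1{\mm(\lambda B)}\int_{\lambda B}(\lip u)^p\,\d\mm\Big)^{1/p}
\]
for all balls $B$ and all Lipschitz $u$, where $u_B$ is the mean of $u$ on $B$. In a doubling space this implies, for suitable $C$ and $L$, the pointwise estimate \cite[Proposition 2.2]{CC}
\begin{equation}\label{eq:PtPI}
|u(x)-u(y)|^p\le C\sfd(x,y)^{p-1}\int(\lip u)^pR^L_{x,y}\,\d\mm .
\end{equation}

Let $\X$ be $Q$-doubling and put $\theta:=(5\cdot4^QC_D)^{-1}$. For a continuous function $u$ and a ball $B$ we define
\[
I(u,B):=\{t\in\R:\ \mm(B\cap\{u\le t\})\ge\theta\mm(B),\ \mm(B\cap\{u\ge t\})\ge\theta\mm(B)\}.
\]
This is a nonempty compact subinterval of $[\inf_Bu,\sup_Bu]$, and $\mm(B\cap\{u\notin I(u,B)\})\le2\theta\mm(B)$. Hence
\begin{equation}\label{eq:meet}
B'\subseteq B\subseteq4B'\quad\Longrightarrow\quad I(u,B)\cap I(u,B')\ne\emptyset,
\end{equation}
because $2\theta\mm(B)+2\theta\mm(B')<\mm(B')$.

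\begin{lemma}\label{lem:quantile}
Let $\X$ be $Q$-doubling. Suppose that $|I(u,B)|^p\mm(B)\le Kr_B^p\int_{\lambda B}(\lip u)^p\,\d\mm$ for all balls $B$ and all bounded Lipschitz $u$. Then $\X$ supports a $p$-Poincar\'e inequality, quantitatively.
\end{lemma}

\begin{proof}
By truncation we may take $u$ bounded. Let $B$ have radius $r$ and pick $t\in I(u,2B)$. By \eqref{eq:meet} and continuity, every $z\in B$ satisfies
\[
|u(z)-t|\le|I(u,2B)|+\sum_{i\ge0}|I(u,B_{2^{-i}r}(z))|.
\]
By the assumption, doubling and Fubini's theorem, the $i$-th summand has $L^p(B)$-norm at most $C2^{-i}r\|\lip u\|_{L^p(2\lambda B)}$. The first term obeys the same bound with $i=0$. Summing over $i$ gives the claim.
\end{proof}

\section{Energies of thick separating sets}\label{sec:energies}

Let $W\ge0$ be an integrable Borel function and $\mu:=W\mm$. Following \cite[Section 3]{CC}, $\En(\Omega;W)$ denotes one of these quantities.
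\begin{itemize}
\item \emph{Perimeter:} $\int W\,\d{\rm Per}(\Omega,\cdot)$. For $U$ open, ${\rm Per}(\Omega,U)$ is the infimum of $\liminf_i\int_U\lip u_i\,\d\mm$ over locally Lipschitz $u_i\to\chi_\Omega$ in $L^1_{\rm loc}(U)$.
\item \emph{Hausdorff measure:} $\int_{\partial\Omega}W\,\d\mathcal H^{{\rm cod}\text{-}1}$, where $\mathcal H^{{\rm cod}\text{-}1}$ is obtained by Carath\'eodory's construction from $\mm(B)/r_B$.
\item \emph{Minkowski content:} $\liminf_{\rho\to0}\mu(\overline B_\rho(\Omega)\setminus\Omega)/\rho$.
\item \emph{Capacity:} the supremum over open $U\supseteq\Omega$ of $\inf\int g\,\d\mu$. Here $g$ ranges over the upper gradients of functions supported in $U$ which are at least $1$ on $\Omega$.
\item \emph{Two approximate moduli:} the infimum of $\liminf_j\int g_j\,\d\mu$ over sequences of Borel $g_j\ge0$ with $\liminf_j\int_\gamma g_j\ge1$ for all $\gamma\in\Gamma$. The family $\Gamma$ consists either of the nonconstant rectifiable curves meeting $\partial\Omega$, or of those going from a point where $\Omega$ has $\mm$-density $1$ to one where it has density $0$. The second family is contained in the first.
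\end{itemize}
In this section $\X$ is doubling, $x,y,r,r',L$ are fixed and $D:=B^L_{x,y}$. Outside $\overline B_{r/2}(x)\cup\overline B_{r'/2}(y)$ we have
\begin{equation}\label{eq:Rbound}
R^L_{x,y}\le\frac{CL\,\sfd(x,y)}{\min\{\mm(B_r(x)),\mm(B_{r'}(y))\}}\,\chi_D ,
\end{equation}
with $C$ depending only on the doubling constant.

\begin{lemma}\label{lem:local}
If $\Omega\in\SS_{r,r'}(x,y)$ and $\omega(t)\le t$, then
\[
\Phi_{1,\omega}(x,y,r,r')\,\En(\Omega;R^L_{x,y})\le CL\,\En(\Omega;\chi_D).
\]
\end{lemma}

\begin{proof}
The energies are monotone and homogeneous in $W$. By \eqref{eq:Rbound} it is enough to see that they do not depend on the values of $W$ on the two half-radius balls. This is clear for the first three.

For the capacity we may take $U$ disjoint from $\overline B_{2r'/3}(y)$ and truncate the competitors to $[0,1]$. They are then constant near each of the two balls, so their upper gradients may be set to zero there.

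Every curve of either family has a subcurve in the same family which avoids the two balls. For the first family, take a short piece meeting $\partial\Omega$. For the second, stop at the first visit to $\overline B_{2r'/3}(y)$, if any, and start at the last previous visit to $\overline B_{2r/3}(x)$, if any. So admissible sequences may be set to zero on the two balls.
\end{proof}

\begin{lemma}\label{lem:coarea}
Suppose that $\En(\Omega;\chi_D)\ge a$ for every $\Omega\in\SS_{r,r'}(x,y)$ which is a finite union of closed balls. Then $a\le C\int_D\lip u\,\d\mm$ for every Lipschitz $u$ with $u=1$ on $B_r(x)$ and $u=0$ on $B_{r'}(y)$. On a complete Riemannian manifold the same holds with smoothly bounded sets.
\end{lemma}

\begin{proof}
Let $v$ be bounded and Lipschitz, and put $\Omega_t:=\{v\ge t\}$. Then $t\mapsto\En(\Omega_t;\chi_D)$ is bounded almost everywhere by a function whose integral is at most $C\int_D\lip v\,\d\mm$. For the perimeter, the Hausdorff measure and the Minkowski contents of $\Omega_t$ and $\partial\Omega_t$, these are the coarea inequalities \cite[Lemma 3.1, Propositions 3.7 and 3.10]{CC}. The capacity is at most the Minkowski content of $\Omega_t$. The approximate moduli are at most that of $\partial\Omega_t$ when $\mm(\partial\Omega_t)=0$, which holds for all but countably many $t$. For these comparisons see \cite[Lemmas 3.13, 3.16 and Section 6]{CC}.

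We may assume $0\le u\le1$. For small $\rho>0$ let $\{z_i\}$ be a maximal $\rho$-separated subset of $D$; it is finite. Let $\psi_i$ be the nonincreasing piecewise affine function which equals $\sup_{B_{3\rho}(z_i)}u$ on $[0,\rho]$, equals $\inf_{B_{3\rho}(z_i)}u-\rho^2$ at $2\rho$, and equals $-1$ on $[3\rho,\infty)$. Put $v:=\max_i\psi_i(\sfd(\cdot,z_i))$.

At a point $z\in D$ we have $v(z)\ge u(z)$, while the terms with $\sfd(z,z_i)\ge2\rho$ are strictly smaller than $u(z)$. Therefore
\[
0\le v(z)-u(z)\le\osc_{B_{5\rho}(z)}u,\qquad\lip v(z)\le\rho^{-1}\osc_{B_{5\rho}(z)}u+\rho .
\]
For small $\rho$ and $t\in(\frac13,\frac23)$, the set $\Omega_t$ is a finite union of closed balls and lies in $\SS_{r,r'}(x,y)$. So $a\le C\int_D\lip v\,\d\mm$, and we let $\rho\to0$ using the reverse Fatou lemma.

On a manifold, take for $v$ a bounded smooth function close to $u$ uniformly on $D$ and in $W^{1,1}(D)$. Almost every $\Omega_t$ has smooth boundary by Sard's theorem.
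\end{proof}

\begin{lemma}\label{lem:curves}
Suppose that a random rectifiable curve $\gamma$ in $D$ joins $B_{r/2}(x)$ to $B_{r'/2}(y)$, and that $\mathbb E\int_\gamma g\le A\int_Dg\,\d\mm$ for all Borel $g\ge0$. Then $\En(\Omega;\chi_D)\ge1/(CA)$ for all $\Omega\in\SS_{r,r'}(x,y)$.
\end{lemma}

\begin{proof}
For the approximate moduli this is Fatou's lemma. In the other four cases we exhibit functions $g$ with $\int_\gamma g\ge1$.

For the capacity, take $U$ disjoint from $\overline B_{r'/2}(y)$ and any competing upper gradient. For the Minkowski content, take $g=\rho^{-1}\chi_{\overline B_\rho(\Omega)\setminus\Omega}$ with $\rho<r'/2$. For the Hausdorff measure, take $g=\sum_ir_{B_i}^{-1}\chi_{2B_i}$, where the $B_i$ are small balls covering $\partial\Omega\cap D$.

For the perimeter, let $u_i\to\chi_\Omega$ in $L^1_{\rm loc}(D)$. Let $\varphi,\varphi'$ be Lipschitz cut-off functions, compactly supported in $B_r(x)$ and $B_{r'}(y)$ and equal to $1$ on the half-radius balls. Take
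\[
g=\lip\big((1-\varphi-\varphi')u_i+\varphi\big)\le\lip u_i+|1-u_i|\lip\varphi+|u_i|\lip\varphi'.
\]
The last two terms tend to $0$ in $L^1(D)$.
\end{proof}

\section{From big capacity to the Poincar\'e inequality}\label{sec:suff}

This section proves Theorem \ref{theo:p}(i), whose assumptions are in force. Put $s:=Q-1$ and $\lambda:=4L+1$. The letter $C$ denotes constants depending only on the \emph{data}, namely $p,Q,C_D,L,\omega$ and, when it is used, the Ahlfors regularity constant.

\subsection{An a priori finite constant}
Let $i_0\ge1$ be an integer depending only on $p,Q,C_D,L$; it is fixed just before \eqref{eq:fstar}. Put $\Lambda:=2^{i_0+1}$. For $\tau,\delta>0$ and $u$ bounded and Lipschitz, define
\[
h_u(z):=(\lip u(z))^p+\tau^{-p}(\osc_{B_{\Lambda\tau}(z)}u)^p+\delta(\osc_\X u)^p .
\]
Let $K$ be the least constant such that
\begin{equation}\label{eq:K}
|I(u,B)|^p\,\mm(B)\le Kr_B^p\int_{\lambda B}h_u\,\d\mm
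\end{equation}
for all such $u$ and all balls with $r_B\ge\tau$. Clearly $K\le\delta^{-1}\tau^{-p}<\infty$. We will bound $K$ independently of $\tau$ and $\delta$. Since $\limsup_{\tau,\delta\to0}h_u\le(1+(2\Lambda)^p)(\lip u)^p$, the reverse Fatou lemma and Lemma \ref{lem:quantile} then give the Poincar\'e inequality.

By the second term of $h_u$,
\begin{equation}\label{eq:small}
(\osc_Bu)^p\,\mm(B)\le r_B^p\int_Bh_u\,\d\mm\qquad\text{if }\tau\le r_B\le2^{i_0}\tau .
\end{equation}
We may assume $K>2$. Fix a function $u$ and a ball $B_0$ for which \eqref{eq:K} fails with $K/2$ in place of $K$. By \eqref{eq:small}, $r_{B_0}>2^{i_0}\tau$. We rescale $\sfd$ and $\mm$, adjust $\tau$ and $\delta$ accordingly, and change $u$ affinely, so that
\begin{equation}\label{eq:norm}
r_{B_0}=1,\qquad\mm(B_0)=1,\qquad I(u,B_0)=[0,1],\qquad\int_{\lambda B_0}h_u\,\d\mm\le\frac2K .
\end{equation}

\subsection{Decomposition of the oscillation}
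Let $i_1\ge i_0$ satisfy $\tau\le2^{-i_1}<2\tau$. For $i_0\le i\le i_1$, let $\BB_i$ be the family of balls of radius $2^{-i}$ centred at the points of a maximal $2^{-i-2}$-separated subset of $2B_0$. For $i>i_1$ put $\BB_i:=\emptyset$. The disjoint union $\BB$ of these families is finite, and $\lambda B\subseteq\lambda B_0$ for $B\in\BB$. For each $i$, the balls $4\lambda B$, $B\in\BB_i$, have overlap at most $C_0=C_0(Q,C_D,L)$.

\begin{lemma}\label{lem:atoms}
There are numbers $a_B\ge0$, $B\in\BB$, with $\sum_Ba_B^p\,\mm(B)r_B^{-p}\le4$, such that $f:=\sum_Ba_B\chi_{3\lambda B}$ satisfies
\begin{equation}\label{eq:major}
|u(z)-u(z')|\le f(z)+f(z')\qquad\text{for }z,z'\in2B_0\text{ with }\sfd(z,z')\le2^{-i_0-3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $I_B:=[\inf_Bu,\sup_Bu]$ if $B\in\BB_{i_1}$, and $I_B:=I(u,B)$ otherwise. Enumerate $\BB$ by nonincreasing radius and define recursively
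\[
\sigma_B:=I_B\setminus\bigcup\{\sigma_{B'}:\ B'\text{ precedes }B,\ \lambda B'\cap\lambda B\ne\emptyset\},\qquad a_B:=|\sigma_B| .
\]
Each $\sigma_B$ is a finite union of intervals.

\noindent{\bf Step 1: the pointwise bound.} For every $i_0\le i\le i_1$ choose a ball of $\BB_i$ whose centre is at distance less than $2^{-i-2}$ from $z$. Do the same for $z'$, except that for $i=i_0$ we use the ball chosen for $z$. Consecutive balls in each chain satisfy the hypothesis of \eqref{eq:meet}, and the last balls contain $z$ and $z'$. So the corresponding intervals $I_B$ have a connected union, which contains $u(z)$ and $u(z')$.

Thus every $t$ between $u(z)$ and $u(z')$ lies in some $I_B$ with $B$ containing $z$ or $z'$. Then $t\in\sigma_{B'}$ for some $B'$ with $r_{B'}\ge r_B$ and $\lambda B'\cap\lambda B\neq\emptyset$, possibly $B'=B$. Since $B\subseteq3\lambda B'$, we get \eqref{eq:major}.

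\noindent{\bf Step 2: the sum.} Let $v_B(z):=|\sigma_B\cap(-\infty,u(z)]|$. If $B\in\BB_{i_1}$ then $\osc_Bv_B=a_B$. Otherwise $I(v_B,B)=[0,a_B]$. By \eqref{eq:small} and \eqref{eq:K},
\[
a_B^p\,\mm(B)r_B^{-p}\le K\int_{\lambda B}h_{v_B}\,\d\mm .
\]
Fix $z$ and consider the balls $B$ with $z\in\lambda B$. Their sets $\sigma_B$ are pairwise disjoint. Hence $\sum_B\osc_Av_B\le\osc_Au$ for every set $A$. Moreover $\lip v_B(z)\le\lip u(z)$, and $\lip v_B(z)=0$ unless $\sigma_B$ contains an open interval with endpoint $u(z)$. This happens for at most two of these balls. Therefore $\sum_B\chi_{\lambda B}h_{v_B}\le2h_u$, and \eqref{eq:norm} concludes the proof.
\end{proof}

Put $E_i:=\sum_{B\in\BB_i}a_B^p\mm(B)r_B^{-p}$, so that $\sum_iE_i\le4$. Put also $f^*:=\sum_Ba_B\chi_{4\lambda B}$. Bounded overlap gives $\|f^*\|_{L^p}\le C\sum_{i\ge i_0}2^{-i}E_i^{1/p}\le C2^{-i_0}$, with $C$ depending only on $p,Q,C_D,L$. We fix $i_0$ so large that this implies
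\begin{equation}\label{eq:fstar}
\mm(\{f^*>1/20\})\le\theta/4 .
\end{equation}

\subsection{Cut-off functions}
Let $k_0:=i_0+6$. For $x\in B_0$, $k\ge k_0$ and $l\ge1$, let $\BB_{k,l}(x)$ consist of the balls $B\in\BB_{k+l}$ with $\sfd(x,z_B)<4\lambda2^{-k}$. For $n\in\{1,2,\dots,\infty\}$ set
\[
e_{k,l}(x):=\sum_{B\in\BB_{k,l}(x)}\frac{a_B^p\,\mm(B)r_B^{-p}}{\mm(B_{2^{-k}}(x))},\qquad
H(x,k,n):=2^{-k}\sum_{l\ge1}2^{\frac sp\min\{l,n\}-l}\,e_{k,l}(x)^{1/p}.
\]
By doubling,
\begin{equation}\label{eq:fubini}
\int_{B_0}e_{k,l}\,\d\mm\le CE_{k+l}.
\end{equation}
A \emph{cut-off at $(x,k)$} is a Lipschitz function $\varphi\colon\X\to[0,1]$ which equals $1$ on $B_{2^{-k}}(x)$ and vanishes outside $B_{2^{1-k}}(x)$. Its \emph{cost} is
\[
\int_{\{|u-u(x)|\ge1/3\}}(\lip\varphi)^p\,\d\mm .
\]

\begin{lemma}\label{lem:cutoff}
There is $\eta_0\in(0,1)$, depending only on $p,Q,C_D,L$, with the following property. If $f^*(x)\le1/20$ and $H(x,k,n)\le\eta\le\eta_0$, then some cut-off at $(x,k)$ has cost at most $C\eta^p2^{-ns}2^{kp}\mm(B_{2^{-k}}(x))$. If $n=\infty$, some cut-off has cost zero.
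\end{lemma}

\begin{proof}
Put $\rho:=2^{-k}$, $U:=\overline B_{2\rho}(x)$ and $f_l:=\sum_{B\in\BB_{k,l}(x)}a_B\chi_{3\lambda B}$. If $3\lambda B$ meets $U$, then either $r_B\ge\rho$ and $x\in4\lambda B$, or $B\in\BB_{k,l}(x)$ for some $l$. So \eqref{eq:major} gives
\begin{equation}\label{eq:onU}
|u-u(x)|\le2f^*(x)+\sum_{l\ge1}f_l\le\frac1{10}+\sum_{l\ge1}f_l\qquad\text{on }U .
\end{equation}

We project the terms with $l\le n$ on the radial variable. Let $F_l(t)$ be the largest $a_B$ among the balls $B\in\BB_{k,l}(x)$ with $|t-\sfd(x,z_B)|<3\lambda r_B$, and let $F_l(t):=0$ if there is none. Then $F_l$ is lower semicontinuous and $f_l\le C_0F_l(\sfd(x,\cdot))$. For these balls $\mm(B_\rho(x))\le C2^{lQ}\mm(B)$, hence
\[
\int_\R F_l^p\,\d t\le6\lambda2^{-l}\rho\sum_{B\in\BB_{k,l}(x)}a_B^p\le C\rho^{p+1}2^{l(s-p)}e_{k,l}(x).
\]
By the Minkowski and Chebyshev inequalities, the open set $J:=\{C_0\sum_{l\le n}F_l>1/10\}$ satisfies $|J|\le C\eta^p\rho$. We choose $\eta_0$ so that $|J|\le\rho/2$.

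For the other terms we use $\int f_l^p\,\d\mm\le C(2^{-l}\rho)^pe_{k,l}(x)\mm(B_\rho(x))$. In the same way, the set $Z:=\{\sum_{l>n}f_l>1/10\}$ satisfies $\mm(Z)\le C\eta^p2^{-ns}\mm(B_\rho(x))$. It is empty if $n=\infty$.

Define
\[
\varphi(z):=\max\Big\{0,\ 1-\tfrac2\rho\,\big|\{t\notin J:\ \rho\le t\le\sfd(x,z)\}\big|\Big\}.
\]
This is a $\frac2\rho$-Lipschitz cut-off at $(x,k)$. If $\lip\varphi(z)\ne0$, then $z\in U$ and $\sfd(x,z)\notin J$. If moreover $z\notin Z$, then $|u(z)-u(x)|\le3/10$ by \eqref{eq:onU}. So the cost is at most $(2/\rho)^p\mm(Z)$.
\end{proof}

\subsection{Choice of the poles and of the scales}
Put $\omega_k:=\omega(2^{-k-1})$ and $V_x(k):=\omega_k2^{kp}\mm(B_{2^{-k}}(x))$. For $x\in B_0$ we have
\begin{equation}\label{eq:vol}
C^{-1}2^{-kQ}\le\mm(B_{2^{-k}}(x))\le C .
\end{equation}

\begin{lemma}\label{lem:scales}
For every $\eta\in(0,\eta_0]$ there is $k_1$, depending only on $\eta$ and the data, for which the following holds. There are $x,y\in B_0\cap\{f^*\le1/20\}$ with $u(x)\ge1$ and $u(y)\le0$, integers $k,k'\in[k_0,k_1]$, and cut-offs at $(x,k)$ and $(y,k')$ whose costs are at most $C\eta^p\min\{V_x(k),V_y(k')\}$.
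\end{lemma}

\begin{proof}
Both $B_0\cap\{u\ge1\}$ and $B_0\cap\{u\le0\}$ have measure at least $\theta$. By \eqref{eq:fstar}, we can choose $x$ and $y$ outside any further set of measure at most $\theta/4$.

\noindent{\bf Case 1: $p>s$, or $p=s=1$.} By \eqref{eq:fubini},
\[
\|H(\cdot,k,\infty)\|_{L^p(B_0)}\le C2^{-k}\sum_l2^{l(s/p-1)}E_{k+l}^{1/p}\le C2^{-k}.
\]
For a suitable $k$ depending only on $p,Q,C_D,L$, we can therefore arrange $H(\cdot,k,\infty)\le\eta_0$ at $x$ and at $y$. Lemma \ref{lem:cutoff} gives cut-offs of cost zero, with $k'=k$.

\smallskip
In the remaining cases we will choose a set $\mathcal K$ of integers $k\ge k_0$, a nondecreasing sequence of integers $n_k$ and weights $w_k$, all depending only on the data. They will satisfy
\begin{equation}\label{eq:scheme}
\sum_{k\in\mathcal K}w_k=\infty,\qquad w_kH(\cdot,k,n_k)^p\le C\sum_{l\ge1}\kappa_{k,l}\,e_{k,l},\qquad\sup_i\sum_{k\in\mathcal K,\,k<i}\kappa_{k,i-k}\le C
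\end{equation}
for some $\kappa_{k,l}\ge0$. Then $\int_{B_0}\sum_{\mathcal K}w_kH(\cdot,k,n_k)^p\,\d\mm\le C$ by \eqref{eq:fubini}. Call $k\in\mathcal K$ \emph{bad} if $H(\cdot,k,n_k)>\eta$ at $x$ or at $y$. By Chebyshev's inequality we can choose $x,y$ so that
\begin{equation}\label{eq:bad}
\sum_{k\text{ bad}}w_k\le C\eta^{-p}.
\end{equation}
In particular some $k\in\mathcal K$, bounded in terms of $\eta$ and the data, is not bad.

\noindent{\bf Case 2: $p=s>1$.} Let $n_k$ be the least power of $2$ with $2^{-n_ks}\le\omega_k2^{-kQ}$, and put $w_k:=2^{kp}n_k^{1-p}$. Then $k\le n_k\le C\max\{k,\log(e/\omega_k)\}$. Since $\mathcal I_{p,Q}(\omega)=\infty$, we get $\sum_kw_k=\infty$. Let $\mathcal K:=\{k\ge k_0:n_{k+1}>n_k\}$. The weights grow geometrically on each interval where $n_k$ is constant, so $\sum_{\mathcal K}w_k=\infty$ as well.

H\"older's inequality gives
\[
\Big(\sum_{l\le n}e_{k,l}^{1/p}\Big)^p\le Cn^{p-1}\sum_{l\le n}\Big(\frac ln\Big)^{\frac{p-1}2}e_{k,l},\qquad
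\Big(\sum_{l>n}2^{n-l}e_{k,l}^{1/p}\Big)^p\le\sum_{l>n}2^{n-l}e_{k,l}.
\]
So we take $\kappa_{k,l}:=(l/n_k)^{(p-1)/2}$ for $l\le n_k$, and $\kappa_{k,l}:=2^{n_k-l}$ for $l>n_k$.

Fix $i$. The terms with $i-k\le n_k$ have $n_k\ge i/2$ and are at most $(i/n_k)^{(p-1)/2}$. Their sum is bounded, because the $n_k$ with $k\in\mathcal K$ are distinct powers of $2$. The other terms have bounded sum because $k+n_k$ is strictly increasing. This proves \eqref{eq:scheme}.

Take $k=k'$ not bad. By Lemma \ref{lem:cutoff} and \eqref{eq:vol}, both costs are at most
\[
C\eta^p\omega_k2^{k(p-Q)}\le C\eta^p\min\{V_x(k),V_y(k)\}.
\]

\noindent{\bf Case 3: $p<s$.} If $\omega(t)t^{-p_*}$ is nonincreasing, we replace $\omega$ throughout this section by the smaller gauge $\omega(1)t^{p_*}$, whose integral also diverges. So we may assume that $\omega(t)t^{-p_*}$ is nondecreasing or that $\X$ is Ahlfors regular.

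Let $\mathcal K:=\{k\ge k_0\}$ and $w_k:=2^{kp}\omega_k^{1-p/s}$. Let $n_k$ be the least positive integer with $2^{-n_ks}\le\omega_k$. With $\beta:=\min\{1,s/p-1\}$ we have
\[
H(\cdot,k,n_k)\le2^{-k}2^{n_k(s/p-1)}\sum_l2^{-\beta|l-n_k|}e_{k,l}^{1/p}.
\]
Since $k+n_k$ is strictly increasing, \eqref{eq:scheme} holds with $\kappa_{k,l}:=2^{-\beta|l-n_k|}$. If $k$ is not bad, there are cut-offs at $(x,k)$ and $(y,k)$ of costs at most $C\eta^pV_x(k)$ and $C\eta^pV_y(k)$.

It remains to find $k,k'$ which are not bad and for which $V_x(k)$ and $V_y(k')$ are comparable, with a constant independent of $\eta$. If $\X$ is Ahlfors regular, take $k=k'$.

Otherwise $w_k$ is nonincreasing, $w_k\le1$ and $\omega_k=2^{-kp_*}w_k^{p_*/p}$. For $z\in\{x,y\}$ it follows that
\begin{equation}\label{eq:ratio}
1<2^{p_*-p}\le\frac{V_z(k-1)}{V_z(k)}\le C\Big(\frac{w_{k-1}}{w_k}\Big)^{p_*/p}.
\end{equation}
Let $k_z(j)$ be the least $k\ge k_0$ with $V_z(k)\le2^{-j}$. By \eqref{eq:vol} and \eqref{eq:ratio} there are integers $j_0,C_1$, depending only on the data, such that $k_0<k_z(j)\le C_1j$ for $j\ge j_0$. By \eqref{eq:ratio}, each $k$ equals $k_z(j)$ for at most $Cw_{k-1}/w_k$ integers $j\ge j_0$.

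Call $k$ a \emph{jump} if $w_k<w_{k-1}/2$. The sum of $w_{k-1}$ over all jumps is at most $2$. Call $j\ge j_0$ \emph{exceptional} if $k_x(j)$ or $k_y(j)$ is bad or a jump. By \eqref{eq:bad},
\[
\sum_{j\text{ exceptional}}w_{C_1j}\le C\sum_{k\text{ bad or jump}}w_{k-1}\le C\eta^{-p}.
\]
As $w_k$ is monotone, $\sum_jw_{C_1j}=\infty$. So some $j$, bounded in terms of $\eta$ and the data, is not exceptional. Take $k:=k_x(j)$ and $k':=k_y(j)$. By \eqref{eq:ratio}, both $V_x(k)$ and $V_y(k')$ lie in $[C^{-1}2^{-j},2^{-j}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:p}(i)]
Take $x,y,k,k'$ and cut-offs $\varphi,\varphi'$ from Lemma \ref{lem:scales}, and put $V:=\min\{V_x(k),V_y(k')\}$. Since $u(x)-u(y)\ge1$, \eqref{eq:major} forces $\sfd(x,y)>2^{-i_0-3}$. So $\varphi$ and $\varphi'$ have disjoint supports. The radii $r:=2^{-k}$ and $r':=2^{-k'}$ lie in $[\varepsilon\sfd(x,y),\sfd(x,y)/2]$, where $\varepsilon:=2^{-k_1-1}$. As $\sfd(x,y)<2$, we also have $B^L_{x,y}\subseteq\lambda B_0$ and $\Phi_{p,\omega}(x,y,r,r')\ge V$.

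Let $v:=\min\{1,\max\{0,3u-1\}\}$ and $\tilde v:=(1-\varphi-\varphi')v+\varphi$. Then $\tilde v=1$ on $B_r(x)$, $\tilde v=0$ on $B_{r'}(y)$, and
\[
\lip\tilde v\le3\lip u+(1-v)\lip\varphi+v\lip\varphi' .
\]
Where $v<1$ we have $|u-u(x)|\ge1/3$, and where $v>0$ we have $|u-u(y)|\ge1/3$. Hence (BC$_{p,\omega}$) and \eqref{eq:norm} give
\[
cV\le\int_{\lambda B_0}(\lip\tilde v)^p\,\d\mm\le\frac CK+C\eta^pV .
\]
Choose $\eta$ with $C\eta^p\le c/2$; this fixes $k_1$ and $\varepsilon$. Then $K\le2C/(cV)$. By \eqref{eq:vol}, $V\ge C^{-1}\omega_{k_1}2^{-k_1Q}$. So $K$ is bounded independently of $\tau$ and $\delta$, as required.
\end{proof}

\section{Spaces without a Poincar\'e inequality}\label{sec:examples}

\begin{proposition}\label{prop:examples}
Let $\mathcal I_{p,Q}(\omega)<\infty$. There are a compact $Q$-Ahlfors regular space without a $p$-Poincar\'e inequality and constants $C,L$ with the following property. For all $x,y,r,r'$, some random rectifiable curve $\gamma$ in $B^L_{x,y}$ joins $B_{r/2}(x)$ to $B_{r'/2}(y)$ and satisfies
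\[
\Phi_{p,\omega}(x,y,r,r')\Big(\mathbb E\int_\gamma g\Big)^p\le C\int_{B^L_{x,y}}g^p\,\d\mm\qquad\text{for all Borel }g\ge0 .
\]
\end{proposition}

With $s=Q-1$, the assumption forces $p<s$ or $p=s>1$. We first describe a construction common to both cases. In this section constants may depend on all its parameters.

\subsection{Cells and junctions}
Let $A$ be an alphabet with a large number $N$ of letters, and put $b:=N^{1/s}$. Let $\nu$ be the uniform product measure on $A^\N$. The prefix of length $i$ of a word $w$ is $w|i$. Put $\ell_0:=1$. For $n\ge1$ choose $\ell_n\in[(2Nb^n)^{-1},(Nb^n)^{-1}]$ such that $\ell_{n-1}/\ell_n$ is an integer; this integer is at least $b/2$. A point $t\in[0,1]$ has \emph{level} $n$ if $n$ is the least index with $t\in\ell_n\mathbb Z$.

A \emph{cell} of level $n$ is a pair $([i\ell_n,(i+1)\ell_n],w)$, with the interval contained in $[0,1]$ and $w\in A^n$. Its \emph{length} is $\ell_n$, and it has two \emph{ends}, lying over the endpoints of its interval. Cells form a tree under inclusion of intervals and extension of words.

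Fix a finite list of involutions of $A$. For each $n\ge1$, assign them cyclically to the points of level $n$, from left to right. If $t$ has level $n$, let $\iota_t$ act on words by applying the involution of $t$ to the $n$-th letter. Put $\iota_0=\iota_1={\rm id}$. A \emph{star} consists of the ends over a point $t$ of the cells with word $w$ or $\iota_tw$. It has at most four elements.

Suppose that every star is partitioned into classes, called \emph{junctions}, subject to one rule. If two ends of level $n+1$ over a point of level at most $n$ lie in one junction, then so do the corresponding ends of the parent cells.

Let $Y$ be the compact space of infinite branches of the tree of cells. A point of $Y$ is a pair $(t,\sigma)\in[0,1]\times A^\N$, together with a choice of side if $t$ is a grid point. We regard cells as subsets of $Y$. Two points over the same grid point $t$ are \emph{glued} if the ends over $t$ of their cells lie in one junction at every level from that of $t$ on.

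Let $\sfd(x,y)$ be the infimum of the total length of finite chains of cells from $x$ to $y$ in which consecutive cells contain equal or glued points. Let $\X$ be the associated metric quotient, and let $\mm$ be the image of $\d t\otimes\nu$. We use the same name for a point of $Y$ and its image. The following properties hold.
\begin{itemize}
\item[(a)] A cell of level $n$ has diameter at most $\ell_n$. In particular $\X$ is compact.
\item[(b)] If $\sfd(x,y)<\ell_n$, then the level $n$ cells of $x$ and $y$ coincide or share a junction. Indeed, a chain of length less than $\ell_n$ consists of cells of higher level and lies over an interval containing at most one point of $\ell_n\mathbb Z$. The level $n$ ancestor can change only at a gluing over that point.
\item[(c)] $\X$ is $Q$-Ahlfors regular. This follows from (a) and (b), since a level $n$ cell has measure $\ell_nN^{-n}\simeq\ell_n^Q$ in $Y$.
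\item[(d)] If the two sides of $(t,\sigma)$ are glued for every grid point $t$ interior to an interval $J$, then $t\mapsto(t,\sigma)$ is a $1$-Lipschitz curve on $J$.
\item[(e)] Assign a number to each junction of level $n$, and interpolate affinely in $t$ on each level $n$ cell. The resulting function agrees at glued points, so it is Lipschitz on $\X$. At points not lying over $\ell_n\mathbb Z$, its local Lipschitz constant is at most the absolute value of its slope on the cell.
\end{itemize}
To disprove the Poincar\'e inequality we will use (e) to build functions $u_n$ with $\int(\lip u_n)^p\,\d\mm\to0$ which take two different fixed values on two fixed sets of positive measure.

We also reformulate the required estimate. In this section put $\omega_k:=\omega(\min\{1,4Nb^{2-k}\})$. Given $x,y,r,r'$, let $j$ be the largest integer with $\sfd(x,y)<\ell_j$, or $j=0$ if there is none. Let $n$ be the least integer with $2\ell_n<\min\{r,r'\}$. Then $n>j$, $\sfd(x,y)\simeq\ell_j$ and $\Phi_{p,\omega}(x,y,r,r')\le C\omega_{n-j}\ell_n^{Q-p}$. So it suffices to join the level $n$ cells of $x$ and $y$ by a random curve in $B_{C\ell_j}(x)$ such that
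\begin{equation}\label{eq:goal}
\Big(\mathbb E\int_\gamma g\Big)^p\le C\,\omega_{n-j}^{-1}\,\ell_n^{p-Q}\,\|g\|^p_{L^p(\mm)} .
\end{equation}

\subsection{The case \texorpdfstring{$p<Q-1$}{p<Q-1}}
Let $A:=\{0,\pm1,\dots,\pm M\}$, with $N=2M+1$ so large that $b\ge4$ and $b^p/N\le1/4$. Then $M\ge2b^{p-1}$. The involutions are the transpositions $(0\ a)$, $a\ne0$. For every $i\ge1$, each of them occurs at a point of level $i$ within distance $C\ell_i$ of any point of $[0,1]$.

Since $\mathcal I_{p,Q}(\omega)<\infty$, we have $\sum_kb^{kp}\omega_k^{1-p/s}<\infty$. Put $z_k:=Z+\lceil\log_N(1/\omega_k)\rceil$, with the integer $Z\ge1$ so large that
\begin{equation}\label{eq:zk}
\sum_{k\ge1}b^{kp}(b^p/N)^{z_k}\le1/4 .
\end{equation}

\noindent{\bf Step 1: colours and junctions.}
We give each word a colour $\col(w)\in\{-1,0,1\}$, and call words of colour $0$ \emph{neutral}. The empty word is neutral. Write a nonempty word as $w=w'v$, where $w'$ is its longest proper neutral prefix. Then $w$ is neutral if $v=0$, or if $v=v'0^{z_k}$ where $v'$ has length $k\ge1$ and ends with a nonzero letter. Otherwise $\col(w)$ is the sign of the first letter of $v$.

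Thus $\col(w0)\in\{\col(w),0\}$. For $a\ne0$, $\col(wa)$ is the sign of $a$ if $w$ is neutral, and is $\col(w)$ otherwise. Let $R(w)$ be the least $q\ge0$ such that $w0^q$ is neutral. Since $z_k$ is nondecreasing, $R(wa)\ge R(w)$ for $a\ne0$. For the same reason, $R(w)\le z_k$ if $w$ has a neutral prefix of length at least $|w|-k$.

In a star, ends with the same word always lie in one junction. The ends with words $w$ and $\iota_tw$ lie in one junction if and only if no two prefixes of these words of equal length have colours $1$ and $-1$.

For $\kappa=\pm1$ let $A_\kappa$ be the set of letters of sign $\kappa$. Let $\Sigma_\kappa$ consist of the sequences $\sigma$ such that $\sigma_1\in A_\kappa$ and no block $\sigma_{k+1}\cdots\sigma_{k+z_k}$, $k\ge1$, consists only of zeros. By \eqref{eq:zk}, $\nu(\Sigma_\kappa)\ge1/4$. If $\col(e)\ne-\kappa$ and $\sigma\in\Sigma_\kappa$, then all prefixes of $e\sigma$ longer than $e$ have colour $\kappa$. Indeed, a first neutral one would produce a forbidden block.

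\noindent{\bf Step 2: the Poincar\'e inequality fails.}
Give each junction of level $n$ the nonzero colour occurring in it, or $0$ if there is none. Let $u_n$ be given by (e). It is constant on each cell whose word is not neutral, and it equals $\kappa$ on $[0,1]\times\Sigma_\kappa$. Hence
\[
\int(\lip u_n)^p\,\d\mm\le C(b^p/N)^n\,\#\{w\in A^n:\ w\text{ neutral}\}.
\]
A neutral word is a concatenation of blocks $v$ of the two types above. By \eqref{eq:zk}, the sum of $(b^p/N)^{|v|}$ over all blocks is at most $1/2$. So the sum of $(b^p/N)^{|w|}$ over all neutral words is at most $2$, and the energy of $u_n$ tends to $0$.

\noindent{\bf Step 3: two moves.}
Let $x=(t_x,\xi)$ and $y=(t_y,\xi')$. By (b) there is $\kappa=\pm1$ such that neither $\xi|j$ nor $\xi'|j$ has colour $-\kappa$. Call a word \emph{admissible} if its colour is not $-\kappa$. Put $T:=n+z_{n-j}$. For admissible $e$ with $|e|\le T$ let
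\[
S(e):=\{ev\sigma:\ v\in A_\kappa^{T-|e|},\ \sigma\in\Sigma_\kappa\},\qquad\text{so that}\quad\nu(S(e))\ge\tfrac14N^{-T}M^{T-|e|}.
\]
A \emph{move} takes a uniformly distributed point of $\{t_x\}\times S(e)$ to a uniformly distributed point of $\{t_x\}\times S(\tilde e)$. It runs horizontally to the nearest point of a given level $i$ carrying a given transposition, changes the $i$-th letter there, and runs back. We use two kinds of moves.
\begin{itemize}
\item[(M1)] $e=e'0$ and $\tilde e=e'$, where $e'$ is admissible. The last letter of $e$ is changed into a uniformly random letter of $A_\kappa$. All prefixes longer than $e'$ have colour $0$ or $\kappa$ on both sides, so the two points are glued.
\item[(M2)] $e=e'a0^q$ is admissible, $a\ne0$, and $\tilde e=e'0^{q+1}$. The word $\tilde e$ is admissible. This is clear unless $\col(e')=-\kappa$; in that case $e$ is neutral, so $q\ge R(e'a)\ge R(e')$. If $e'$ is neutral, so are all longer prefixes of $\tilde e$. If not, the longer prefixes of $e$ and $\tilde e$ have colours in $\{\col(e'),0\}$. Beyond length $|e|$ both colours are $\kappa$. So the two points are glued.
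\end{itemize}
By H\"older's inequality, the expected integral of $g$ along a move is at most
\begin{equation}\label{eq:move}
C\big(\ell_i^{p-1}N^TM^{|e|-T}\big)^{1/p}\|g\|_{L^p}.
\end{equation}

\noindent{\bf Step 4: the curve.}
For $j\le i\le n$ let $e_i$ be the shortest admissible word of the form $(\xi|i)0^q$. Then $e_j=\xi|j$. If $\xi|i$ is not admissible, it has a neutral prefix of length at least $j$. Hence $|e_i|\le i+z_{n-j}$ in all cases, that is, $T-|e_i|\ge n-i$.

Start on $\{t_x\}\times S(e_n)$, which lies in the level $n$ cell of $x$. To pass from $e_i$ to $e_{i-1}$, apply (M2) at level $i$ if $\xi_i\ne0$, and then remove the surplus zeros by (M1). Lengths never increase, so on the way to $e_j$ each kind of move occurs at most once at each level. Since $M\ge2b^{p-1}$, the bounds \eqref{eq:move} add up to at most
\[
CN^{T/p}\Big(\sum_{i\le T}(\ell_i^{p-1}M^{i-T})^{1/p}+\sum_{i\le n}(\ell_i^{p-1}M^{i-n})^{1/p}\Big)\|g\|_{L^p}\le C(\ell_n^{p-1}N^T)^{1/p}\|g\|_{L^p}.
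\]

Next go from $\{t_x\}\times S(\xi|j)$ to $\{t_y\}\times S(\xi'|j)$ along horizontal segments of total length at most $2\ell_j$. If $\xi|j\ne\xi'|j$, we cross the junction given by (b), where the two sets are glued. This contributes at most \eqref{eq:move} with $i=|e|=j$. Finally, run the moves for $y$ backwards.

The curve stays in $B_{C\ell_j}(x)$. As $\ell_n^{p-1}N^T\le C\omega_{n-j}^{-1}\ell_n^{p-Q}$, we obtain \eqref{eq:goal}. \qed

\subsection{The case \texorpdfstring{$p=Q-1>1$}{p=Q-1>1}}
Here $N=b^p$, and colours are replaced by real values which change gradually. Take $b\ge2^{p+3}$ and $A:=\mathbb Z/N\mathbb Z$. The involutions are $a\mapsto-a$ and $a\mapsto1-a$; together they act transitively. The letters $0$ and $1$ are called \emph{markers}. For a marker $a$, the \emph{$a$-end} of a level $n$ cell is its end over the point $i\ell_n$ with $i\equiv a\pmod 2$.

Put $y_k:=1+\log_N(1/\omega_{k-1})$ for $k\ge0$. Since $\mathcal I_{p,Q}(\omega)<\infty$, we have $\sum_kN^ky_k^{1-p}<\infty$. In particular $y_k$ grows at least exponentially. For $Z\ge1$ define
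\[
\Delta_k:=\Big\lceil\max\Big\{Z,\ \tfrac14\inf_{l\ge k}2^{k-l}y_l\Big\}\Big\rceil,\qquad z_{-1}:=0,\qquad z_k:=\Delta_0+\dots+\Delta_k .
\]
As $N>2^{p-1}$, the double series $\sum_kN^k\sum_{l\ge k}(2^{k-l}y_l)^{1-p}$ converges. By dominated convergence, $\vartheta:=\sum_kN^k\Delta_k^{1-p}$ tends to $0$ as $Z\to\infty$. Moreover $k+1\le z_k\le(Z+1)(k+1)+y_k/2$. So for fixed $Z$,
\begin{equation}\label{eq:zk2}
N^{z_k+pk}\le C/\omega_{k-1}.
\end{equation}

\noindent{\bf Step 1: values and junctions.}
We define values $v(\sfc)$ of cells, junctions, and values of junctions by induction on the level. The ancestor of $\sfc$ of level $i$ is denoted by $\sfc_i$.

The root has value $0$. The level $1$ cells with one fixed non-marker letter have value $1$. Every other cell whose last letter is not a marker has the value of its parent.

Now let $\sfc$ have word $wa^q$, where $a$ is a marker, $q\ge1$, and $w$ does not end with $a$. Put $m:=|w|$ and $\beta_{-1}:=v(\sfc_m)$. For $0\le k\le m$, let $\beta_k$ be the value of the junction at the $a$-end of $\sfc_{m-k}$. Consider the piecewise affine function which equals $\beta_k$ at $z_k$ for $-1\le k\le m$ and is constant after $z_m$. Then $v(\sfc)$ is its value at $q$. In words, a run of markers slowly retraces the history of the cell.

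A star of level $n$ over a point of level $n$ is a single junction. In any other star all cells have the same last letter. Two of its ends lie in one junction if and only if both of the following hold: the parents' ends lie in one junction; and either that letter is a marker or the parents have equal values. The value of a junction is the value of one of its cells, chosen so that its word has the fewest markers.

\noindent{\bf Step 2: safe tails.}
Let $\Sigma$ consist of the sequences $\sigma$ such that $\sigma_1$ is not a marker and no block $\sigma_{k+1}\cdots\sigma_{2k}$, $k\ge1$, consists only of markers. Then $\nu(\Sigma)\ge1/2$. We claim the following.

\emph{Let $T\ge1$, and let the word of $\sfc$ be $w(\sigma|l)$ with $|w|=T$, $\sigma\in\Sigma$ and $l\ge1$. Then $\sfc$ and its two junctions have value $v(\sfc_T)$.}

We argue by induction on $l$, treating first the cells and then the junctions. If $\sigma_l$ is not a marker, the value of the cell is inherited. Otherwise the final run occupies positions $k+1,\dots,k+q$ of $\sigma$, with $k\ge1$ and $q<k\le z_{k-1}$. So $v(\sfc)$ is a convex combination of $\beta_{-1},\dots,\beta_{k-1}$. These involve only the levels $T+1,\dots,T+k$, and they equal $v(\sfc_T)$ by induction.

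Consider now a junction of $\sfc$ over a point $t$. Suppose that $t$ has level at most $T$. Then all its cells have tail $\sigma|l$, and their level $T$ ancestors have equal values because $\sigma_1$ is not a marker. Suppose instead that $t$ has level greater than $T$. Then all its cells descend from $\sfc_T$. The cell defining its value has markers only where $\sfc$ has them, so its tail is again a prefix of an element of $\Sigma$. In both cases the junction has value $v(\sfc_T)$, and the claim follows.

\noindent{\bf Step 3: the Poincar\'e inequality fails.}
The \emph{spread} of a junction is the largest difference between the values of its cells. Let $\delta(\sfc)$ be the absolute difference between the values of $\sfc$ and of its parent, with $\delta=0$ at the root. Summing over junctions and cells of level $n$, put
\[
S_n:=\ell_n\sum({\rm spread})^p,\qquad D_n:=\ell_n\sum\delta(\sfc)^p .
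\]
A junction of level $n+1$ over a point of level $n+1$ has spread at most $2\max\delta$, the maximum being over its cells. Over any other point, the spread vanishes unless the last letter is a marker. In that case it exceeds the spread of the parent junction by at most $2\max\delta$, and each junction has two such children. Since $2^p\ell_{n+1}/\ell_n\le1/2$, we get
\begin{equation}\label{eq:S}
S_0=0,\qquad S_{n+1}\le\tfrac12S_n+C_pD_{n+1},
\end{equation}
where $C_p$ denotes constants depending only on $p$.

Fix a cell $\sfc$ of level $m$ with word $w$, and a marker $a$ with which $w$ does not end. For each $q$, its descendants with word $wa^q$ have total length $\ell_m$. Summed over $q$, they contribute $\ell_m\sum_{k=0}^m\Delta_k^{1-p}|\beta_k-\beta_{k-1}|^p$ to $\sum_nD_n$. Let $\zeta(\sfc)$ be the sum of $\delta(\sfc)$ and the spreads of the two junctions of $\sfc$. Then
\[
|\beta_k-\beta_{k-1}|\le\zeta(\sfc_{m-k})+\zeta(\sfc_{m-k+1}),
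\]
where the last term is omitted for $k=0$. The level $i+k$ descendants of a level $i$ cell have total length $N^k\ell_i$. Therefore, for every $n_*$,
\[
\sum_{n\le n_*}D_n\le1+C_p\vartheta\sum_{n\le n_*}(D_n+S_n)\le1+C_p\vartheta\sum_{n\le n_*}D_n .
\]
The term $1$ comes from level $1$, and the last step uses \eqref{eq:S}. Fix $Z$ so that $C_p\vartheta\le1/2$. Then $\sum_nD_n<\infty$, and so $S_n\to0$.

Let $u_n$ be obtained by (e) from the values of the level $n$ junctions. Since $N^{-n}\ell_n^{-p}\le C$, we have $\int(\lip u_n)^p\,\d\mm\le CS_n\to0$. Apply Step 2 with $T=1$. For each letter $a$ and $n\ge2$, the function $u_n$ is constant on $[0,1]\times a\Sigma$. This constant is $1$ for one letter and $0$ for the others.

\noindent{\bf Step 4: the curve.}
Call two cells of the same level \emph{adjacent} if they share a junction. The children of a cell form a connected graph, since both involutions occur inside its interval. Adjacent cells have adjacent children, obtained by appending a marker. By induction and (b), the level $n$ descendants of the level $j$ cells of $x$ and $y$ form a connected graph. Take a simple path $(J_i,w_i)_i$ in it from the cell of $x$ to the cell of $y$. Then $\sum_i|J_i|\le2N^{n-j}\ell_j$.

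The two level $j$ cells, which may coincide, share a junction. It lies at the $a$-end of both, for the same marker $a$. Let $\alpha$ be its value and let $\bar a$ be the other marker. Put
\[
k:=n+1-j,\qquad e:=\bar a\,a^{z_k},\qquad T:=n+1+z_k .
\]
By construction, every level $T$ cell over $J_i$ with word $w_ie$ has value $\alpha$. By Step 2, so do its descendants along any $\sigma\in\Sigma$.

Junctions do not split while markers are read, and ends with equal values are never separated. Hence the segments $J_i\times\{w_ie\sigma\}$ satisfy (d), and consecutive ones are glued. Their union contains a curve from the cell of $x$ to that of $y$ which runs through each segment at most once. This curve stays within distance $2\ell_j$ of $x$.

Choose $\sigma$ uniformly in $\Sigma$. By H\"older's inequality and $(Nb)^{p-1}\le N^p$,
\[
\Big(\mathbb E\int_\gamma g\Big)^p\le CN^T(N^{n-j}\ell_j)^{p-1}\|g\|_{L^p}^p\le CN^{z_k+pk}\ell_n^{p-Q}\|g\|_{L^p}^p .
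\]
Together with \eqref{eq:zk2}, this gives \eqref{eq:goal}. The proof of Proposition \ref{prop:examples} is complete. \qed

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:p}]
Part (i) was proved in Section \ref{sec:suff}.

For (ii), let $u$ be as in (BC$_{p,\omega}$). Then $\lip u=0$ on $B_r(x)\cup B_{r'}(y)$. So \eqref{eq:PtPI} and \eqref{eq:Rbound} give
\[
\Phi_{p,\omega}(x,y,r,r')\le\frac{\min\{\mm(B_r(x)),\mm(B_{r'}(y))\}}{\sfd(x,y)^p}\le C\int_{B^L_{x,y}}(\lip u)^p\,\d\mm .
\]

For (iii), apply Proposition \ref{prop:examples} with $g=\lip u$, for which $\int_\gamma g\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
(PI) $\Rightarrow$ (BE$_\omega$). By \cite[Theorem 1.2]{CC} we have \eqref{eq:CC}, and Lemma \ref{lem:local} gives the claim.

(BE$_\omega$) $\Rightarrow$ (PI). We have $\mathcal I_{1,Q}(\omega)=\infty$: this is automatic for $Q\le2$, and it is \eqref{eq:test1} for $Q>2$. Assume (BE$_\omega$) only for $r,r'\ge\varepsilon\sfd(x,y)$ and for the regular sets in the statement. Lemma \ref{lem:coarea} gives (BC$_{1,\omega}$) for the same radii, with constants $c/C$ and $L$ that do not depend on $\varepsilon$. So we may take $\varepsilon$ from Theorem \ref{theo:p}(i), which yields (PI).

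The last assertion follows from Proposition \ref{prop:examples} with $p=1$ and Lemma \ref{lem:curves}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thick}]
The space is $Q$-doubling for some $Q$, and $\omega(t)=t$ satisfies the assumptions of Theorem \ref{theo:main}. If $r,r'\ge\varepsilon\sfd(x,y)$, then $\SS_{r,r'}(x,y)\subseteq\SS_{\varepsilon\sfd(x,y),\varepsilon\sfd(x,y)}(x,y)$. So Lemma \ref{lem:local} gives the restricted form of (BE$_\omega$), with constants independent of $\varepsilon$, and Theorem \ref{theo:main} applies.
\end{proof}

We close with two illustrations.

\begin{example}[Critical gauges]
Let $p<Q-1$. The gauge $t^\beta$ forces the $p$-Poincar\'e inequality on all $Q$-doubling spaces if and only if $\beta\le p_*$. For $\beta\ge0$, the gauge $t^{p_*}\log(e/t)^{-\beta}$ does so if and only if $\beta\le p_*/p$. When $p=Q-1>1$, the gauge $\exp(-t^{-\beta})$ does so if and only if $\beta\le p/(p-1)$, which is Trudinger's exponent in dimension $Q-1$.
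\end{example}

\begin{example}[The role of dimension two]
Let $\X$ be $Q$-Ahlfors regular with $1\le Q\le2$, and let $p=1$. We are in Case 1 of Lemma \ref{lem:scales}, so $\varepsilon$ depends only on $L$, $Q$ and the regularity constant. Thus $\X$ supports a $1$-Poincar\'e inequality as soon as, for this single $\varepsilon$ and some $c>0$,
\[
{\rm Per}(\Omega,B^L_{x,y})\ge c\,\sfd(x,y)^{Q-1}\qquad\text{for all }x\neq y\text{ and }\Omega\in\SS_{\varepsilon\sfd(x,y),\varepsilon\sfd(x,y)}(x,y).
\]
For every $Q>2$ this is false. Indeed, the spaces of Proposition \ref{prop:examples} satisfy such a bound for every $\varepsilon$, with $c$ depending on $\varepsilon$ and $L$ fixed.
\end{example}

\end{document}
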